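\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\sing}{\mathscr{S}}

\begin{document}

\title[Regularity of the Milne problem in 3D]{A Short Proof of Regularity for the Milne Problem\\ with Geometric Correction in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of decay and weighted regularity for the 3D Milne problem with geometric correction studied by Guo and Wu. Their regularity theorem is not true exactly as stated, because the reflecting end of the layer creates an exponentially small square-root singularity. We prove the theorem with the one extra term that this requires. We thereby obtain their estimates, without the factor $|\ln\e|^8$, for all data for which the theorem is true, and for arbitrary data after an explicit singular part is subtracted.
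\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Formulation}

In a strictly convex domain of $\mathbb{R}^3$, solutions of the neutron transport equation $\e\vec w\cdot\nabla_xu+u-\bar u=0$ have a boundary layer of width $\e$. Let $\e\eta$ be the distance to the boundary and $\tau=(\tau_1,\tau_2)$ the position along it. Let $(\phi,\psi)\in[-\pi/2,\pi/2]\times[-\pi,\pi]$ be spherical angles for $\vec w$, with $\sin\phi$ the inward normal component. Guo and Wu \cite{GW3} describe the layer on $0\le\eta\le L=\e^{-n}$ by the $\e$-Milne problem with geometric correction
\begin{equation}\label{milne}
\left\{\begin{aligned}
\sin\phi\,\p_\eta f-k(\eta,\psi)\cos\phi\,\p_\phi f+f-\bar f&=S(\eta,\phi,\psi),\\
f(0,\phi,\psi)&=h(\phi,\psi)\quad\text{for }\sin\phi>0,\\
f(L,\phi,\psi)&=f(L,-\phi,\psi),
\end{aligned}\right.
\end{equation}
where
\[
k=\e\Big(\frac{\sin^2\psi}{R_1-\e\eta}+\frac{\cos^2\psi}{R_2-\e\eta}\Big),\qquad
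\bar f(\eta)=\frac1{4\pi}\int_{-\pi}^{\pi}\int_{-\pi/2}^{\pi/2}f\cos\phi\ud\phi\ud\psi .
\]
The data $h,S$ and the principal radii $R_1,R_2$ depend on the parameter $\tau$. The radii are $C^1$ in $\tau$ with bounded derivatives, and $0<R_*\le R_i\le R^*$. We take $\e\le1$ so small that $\e L\le R_*/2$. Solutions are understood in the mild sense of Section \ref{s:mild}.

\subsection{Main Result}

\begin{theorem}[Well-Posedness and Decay]\label{t1}
Let $0<n<1$, and suppose $|h|\le M$ and $|S|\le M\ue^{-K\eta}$ for some $M,K>0$. Then \eqref{milne} has a unique bounded solution. With $f_L=\bar f(L)$ and $K_0=K_0(K)>0$ small,
\[
|f_L|+\ue^{K_0\eta}|f-f_L|\le CM .
\]
\end{theorem}

Put $V(\eta,\psi)=\int_0^\eta k(y,\psi)\ud y$. The weight used in \cite{GW3} is the kinetic distance
\[
\zeta=\big(1-\ue^{-2V(\eta,\psi)}\cos^2\phi\big)^{1/2}.
\]
We also need its counterpart $\zeta_L$ for the wall $\eta=L$. It is defined on the set of particles that have been reflected, called Region II in \cite{GW3}:
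\[
\II=\big\{\phi<0,\ \ue^{V(L,\psi)-V(\eta,\psi)}\cos\phi<1\big\},\qquad
\zeta_L=\big(1-\ue^{2V(L,\psi)-2V(\eta,\psi)}\cos^2\phi\big)^{1/2}.
\]
Finally, let
\[
m(\psi)=f(L,0,\psi)-\bar f(L)-S(L,0,\psi),\qquad \Theta=\id_{\II}\,\frac{|m|}{\zeta_L}.
\]

\begin{theorem}[Weighted Regularity]\label{t2}
Let $0<n<1$, and suppose
\[
|h|+|\p_\phi h|\le M,\qquad |S|+|\p_\eta S|+|\p_\phi S|\le M\ue^{-K\eta}.
\]
Then, for $K_0=K_0(K)>0$ small, $|m|\le CM\ue^{-2K_0L}$ and
\begin{equation}\label{est1}
\zeta|\p_\eta f|+\zeta|\p_\phi f|\le CM\ue^{-K_0\eta}+C\Theta .
\end{equation}
If in addition $|\p_\lambda h|+\ue^{K\eta}|\p_\lambda S|\le M$ for $\lambda=\psi,\tau_1,\tau_2$, then
\begin{equation}\label{est2}
|\p_\lambda(f-f_L)|\le CM\ue^{-K_0\eta}+C\Theta\qquad\text{for }\lambda=\psi,\tau_1,\tau_2 .
\end{equation}
\end{theorem}

The term $\Theta$ vanishes if $m\equiv0$. In general it is absorbed by the first term, except on the exponentially thin set $\II\cap\{\zeta_L<\ue^{-K_0L}\}$.

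\begin{remark}\label{r:false}
For $n<2/5$, Theorem \ref{t1} is \cite[Theorem 1.1]{GW3}. In the same range, \cite[Theorem 1.2]{GW3} asserts \eqref{est1} and \eqref{est2} with right-hand side $C|\ln\e|^8\ue^{-K_0\eta}$ and no $\Theta$. \emph{That assertion is false, even for the unit ball.} Take $R_1=R_2=1$, $S=0$ and $h=\cos\phi\sin\psi$, and put $b=(1-\e\eta)\cos\phi$. Then $\II=\{\phi<0,\ b<1-\e L\}$, and the solution is
\[
f=b\sin\psi\,\ue^{-t_b},\qquad
\e t_b=\sqrt{1-b^2}-(1-\e\eta)\sin\phi-2\cdot\id_\II\sqrt{(1-\e L)^2-b^2}.
\]
Indeed, the vector field in \eqref{milne} sends $b$ to $0$ and $t_b$ to $1$. The function $t_b$ is continuous, vanishes on the in-flow boundary and is even in $\phi$ at $\eta=L$. Also $\bar f=0$, since $f$ is odd in $\psi$. The last square root makes $\p_\eta f$ and $\p_\phi f$ unbounded near the curve $\{\phi<0,\ b=1-\e L\}$, on which $\zeta$ is a positive constant.
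\end{remark}

The next result shows that this singularity is the only obstruction. On $\II$, let $t_L$ be the time elapsed since the reflection.

\begin{corollary}\label{c1}
In the setting of Theorem \ref{t2}, let
\[
\sing=\frac{2m(\psi)}{k(L,\psi)}\,\id_\II\,\zeta_L\,\ue^{-t_L}.
\]
For $K_0$ small, $|\sing|\le CM\ue^{-K_0L}$. Under their respective hypotheses, \eqref{est1} and \eqref{est2} hold without $\Theta$ when $f-f_L$ is replaced by $f-f_L-\sing$. If $m(\psi)\ne0$, then $\zeta\p_\eta f(\cdot,\cdot,\psi)$ and $\zeta\p_\phi f(\cdot,\cdot,\psi)$ are unbounded. Thus the conclusion of \cite[Theorem 1.2]{GW3} holds if and only if $m\equiv0$.
\end{corollary}

The regular part $f-\sing$ has in-flow data $h$ and solves the differential equation in \eqref{milne} with source $S+\bar\sing$, an exponentially small change. We do not revisit the application to the diffusive limit in the appendices of \cite{GW3}.

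\subsection{Background and Methods}

The flat Milne problem is treated in \cite{BLP,BSS}. Wu and Guo \cite{WG} developed the geometric correction for neutron transport in a disk, and weighted derivative bounds in 2D convex domains were studied in \cite{GW2}, using the kinetic distance of \cite{GKTT}. In \cite{GW3}, decay comes from coupled $L^2$ estimates for $\bar f$ and $f-\bar f$, which force $n<2/5$, followed by an $L^2$--$L^\infty$ argument. Regularity comes from a case analysis over three regions of phase space, together with several lemmas carried over from \cite{GW2}. This line of work is continued in \cite{Wu1,Wu2}. Our proof has three ingredients, and uses no result from these papers.

First, we replace the $L^2$ theory by one explicit barrier and a contraction of the oscillation. Only the sign of $k$ matters here, so its dependence on $\psi$ causes no difficulty. The barrier is modeled on the exponential solutions of Case \cite{Case}. The contraction is Doeblin's minorization argument, in the spirit of the probabilistic approach of \cite{BLP}. A maximum principle for $S=0$ appears in \cite{WG}, and barriers are used for related problems in \cite{DV,OW}.

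Second, we divide the equation by $k$ before differentiating in $\eta$, which decouples $\p_\eta f$ from $\p_\phi f$. The derivative $\p_\eta f$ jumps at the reflection, by the amount \eqref{J}. In \cite[Section 4.2]{GW3} it is taken to be even at $\eta=L$, and this is where $\Theta$ is lost.

Third, we close the nonlocal estimate for the single function $\p_\eta\bar f$, in a weighted $L^3$ norm. This norm tolerates the singularities at both ends of $[0,L]$. By H\"older's inequality it still controls the integral along every characteristic, so the case analysis disappears. The resulting inequality, Lemma \ref{l:avg}, is of Doeblin--Fortet type \cite{DF}. A passage from $L^p$ bounds to weighted pointwise bounds is also used, for another kinetic equation, in \cite{CJ}.

We keep two ideas from \cite{GW2,GW3}: integrating by parts over non-grazing angles, and using the equation to bound $k\cos\phi\,\p_\phi f$ by $\sin\phi\,\p_\eta f$. Square-root singularities caused by specular reflection from a convex obstacle are well known; see \cite{KL,AL}.

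\subsection{Notation and Structure}

Constants $C,c>0$ may depend on $n$, the bounds on the radii and the decay exponents, but not on $\e$ or $M$. Bounds on derivatives refer to weak derivatives and hold almost everywhere. We usually suppress $\psi$ and $\tau$, and write
\[
\mu=\sin\phi,\qquad X=\sin\phi\,\p_\eta-k\cos\phi\,\p_\phi .
\]
The bar is then the average with respect to $\mathrm{d}\mu\ud\psi$. The letter $\lambda$ denotes one of $\psi,\tau_1,\tau_2$. Our assumptions give
\begin{equation}\label{k}
c\e\le k\le C\e,\qquad |\p_\eta k|\le Ck^2,\qquad |\p_\lambda k|\le Ck,\qquad 1\le\ue^V\le2 .
\end{equation}
Theorem \ref{t1} is proved in Section 2, Theorem \ref{t2} in Section 3, and Corollary \ref{c1} in the appendix.

\section{Well-Posedness and Decay of $\e$-Milne Problem}

\subsection{Mild Formulation}\label{s:mild}

The backward characteristic $(\eta(s),\phi(s))$ starting at $(\eta,\phi)$ solves
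\[
\dot\eta=-\sin\phi,\qquad \dot\phi=k\cos\phi .
\]
It conserves $\ue^{-V}\cos\phi$, and hence $\zeta$ and $\zeta_L$. If it starts in $\II$, it arrives at $(L,-\phi_L)$ at time $t_L$, where $\sin\phi_L=\zeta_L$, and is continued from $(L,\phi_L)$. A characteristic outside $\II$ stays outside $\II$ and is not reflected. Every characteristic ends at a time $t_b$ at $(0,\phi_b)$, where $\sin\phi_b=\zeta$.

The angle $\phi(s)$ is nondecreasing, so $\eta(s)$ has at most two monotone pieces. Since $|\dot\eta|+\dot\phi/\min k\ge1$, we have $t_b\le t_*:=2L+\pi/\min k$. The speed $|\mu(s)|$ is at most $\zeta\le1$, and before a reflection it is at most $|\mu|$. Therefore
\begin{equation}\label{times}
|\eta(s)-\eta|\le s,\qquad t_b\ge\eta/\zeta\ge\eta,\qquad t_L\ge(L-\eta)/|\mu| .
\end{equation}

The solution of $Xg+g=q$ with in-flow data $p$ and reflection at $\eta=L$ is
\[
\T[p,q](\eta,\phi)=\ue^{-t_b}p(\phi_b)+\int_0^{t_b}\ue^{-s}q(\eta(s),\phi(s))\ud s .
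\]
The value $p(0)$ matters only at the corner $(0,0)$; for Lipschitz $p$ it is fixed by continuity. The operator $\T$ is positive, $\T[1,1]=1$, and \eqref{times} gives
\begin{equation}\label{weighted}
\ue^{\beta\eta}\,|\T[p,q]|\le\|p\|_\infty+2\|\ue^{\beta\eta}q\|_\infty\qquad(0\le\beta\le\tfrac12).
\end{equation}
If $w$ is $C^1$ near a characteristic, but not necessarily even at $\eta=L$, then integrating the derivative of $\ue^{-s}w(\eta(s),\phi(s))$ yields
\begin{equation}\label{duhamel}
w=\T\big[w|_{\eta=0},\,Xw+w\big]+\id_\II\,\ue^{-t_L}\big(w(L,-\phi_L)-w(L,\phi_L)\big).
\end{equation}

A mild solution of \eqref{milne} is a function with $f=\T[h,\bar f+S]$. The map $r\mapsto\overline{\T[h,r+S]}$ is a contraction of the bounded Borel functions on $[0,L]$, with constant $1-\ue^{-t_*}$. This proves existence and uniqueness. It remains to find bounds uniform in $\e$, for which we may assume $K\le\frac12$.

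\subsection{$L^\infty$ Estimates}

\begin{lemma}\label{l:max}
Let $0\le y\le L$, and suppose $b_1\le f(y,\phi,\psi)\le b_2$ for all $\phi\ge0$ and all $\psi$. Then
\[
b_1-6MK^{-2}\ue^{-Ky}\le f\le b_2+6MK^{-2}\ue^{-Ky}\qquad\text{for }y\le\eta\le L .
\]
\end{lemma}

\begin{proof}
We work on $[y,L]$, with characteristics stopped when they leave it. The function
\[
W=2\ue^{-Ky}-\frac{\ue^{-K\eta}}{1-K\mu}
\]
satisfies $0\le W\le2\ue^{-Ky}$ and decreases in $\phi$. Hence its jump term in \eqref{duhamel} is nonnegative, and
\[
XW+W-\bar W\ge\mu\p_\eta W+W-\bar W
=\ue^{-K\eta}\Big(\frac12\int_{-1}^1\frac{\mathrm{d}\mu}{1-K\mu}-1\Big)\ge\frac{K^2}3\ue^{-K\eta}.
\]
So $w=f-b_2-3MK^{-2}W$ satisfies $w\le\T[0,\bar w]\le(1-\ue^{-t_*})\sup w_+$, which forces $w\le0$. The lower bound follows by considering $-f$.
\end{proof}

Taking $y=0$ gives $|f|\le CM$, and in particular $|f_L|\le CM$.

\subsection{Exponential Decay}

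\begin{proof}[Proof of Theorem \ref{t1}]
Let $f_+(y)$ and $f_-(y)$ be the supremum and infimum of $f$ over $\{\eta\ge y\}$, and let $\omega=f_+-f_-$. Since $|f-f_L|\le\omega(\eta)$, it suffices to show that $\omega$ decays.

\smallskip\noindent\emph{Step 1: A lower bound.}
Fix $y\le L-2$ and put $\sigma=M\ue^{-Ky}$. Let $g$ be either $f-f_-(y)$ or $f_+(y)-f$, so that $g\ge0$ on $[y,L]$. As long as the characteristic stays in $[y,L]$ up to time $t$,
\[
g(\eta,\phi)\ge\int_0^t\ue^{-s}\bar g(\eta(s))\ud s-\sigma .
\]
Let $I=\int_y^{y+1}\bar g$. If $\eta\in[y+1,y+2]$ and $\mu\ge\frac12$, the characteristic has speed in $[\frac12,1]$ and has crossed $[y,y+1]$ by time $4$. Thus $g\ge\ue^{-4}I-\sigma$ at such points. These directions make up a quarter of the sphere, so $\bar g\ge\frac14\ue^{-4}I-\sigma$ on $[y+1,y+2]$. A characteristic starting at $(y+2,\phi)$ with $\phi\ge0$ stays in $[y+1,y+2]$ up to time $1$. Hence
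\[
g(y+2,\phi)\ge\kappa I-2\sigma\quad\text{for }\phi\ge0,\qquad\kappa=\tfrac14\ue^{-4}(1-\ue^{-1}).
\]

\noindent\emph{Step 2: Iteration.}
The values of $I$ for the two choices of $g$ add up to $\omega(y)$. So the oscillation of $f$ on $\{\eta=y+2,\ \phi\ge0\}$ is at most $(1-\kappa)\omega(y)+4\sigma$. By Lemma \ref{l:max},
\[
\omega(y+2)\le(1-\kappa)\,\omega(y)+CM\ue^{-Ky}.
\]
Choose $0<K_0\le K$ with $(1-\kappa)\ue^{2K_0}<1$. Then $\ue^{2jK_0}\omega(2j)\le CM$ by induction on $j$. As $\omega$ is nonincreasing, the theorem follows.
\end{proof}

\section{Regularity of $\e$-Milne Problem}

\subsection{Preliminaries}

We begin with the time that a characteristic spends at small speed.

\begin{lemma}\label{l:time}
We have $\displaystyle\int_0^{t_b}\ue^{-s/2}|\mu(s)|^{-1/2}\ud s\le C(|\mu|+\e)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $b=(|\mu|+\e)/4\le\frac12$. The times with $|\mu(s)|\ge b$ contribute at most $2b^{-1/2}$. At the other times, the nondecreasing function $\mu(s)$ has derivative $k(1-\mu(s)^2)\ge c\e$. These times also satisfy $C\e s\ge3b-\e$, because $|\mu(s)|\ge|\mu|-C\e s$. They therefore contribute at most
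\[
C\ue^{-cb/\e}\,\e^{-1}\int_{-b}^b|x|^{-1/2}\ud x\le Cb^{-1/2}.\qedhere
\]
\end{proof}

Until Section \ref{s:final} we freeze the nonlocal term and study
\[
g=\T[p,q],\qquad q=r(\eta)+S .
\]
For a fixed $0<\gamma\le\frac14$, assume that the following are finite:
\[
A=\big\||p|+|\p_\phi p|\big\|_\infty+\big\|\ue^{2\gamma\eta}\big(|r|+|S|+|\p_\eta S|+|\p_\phi S|\big)\big\|_\infty,
\qquad N(r)=\|\ue^{\gamma\eta}r'\|_{L^3(0,L)} .
\]
By \eqref{weighted},
\begin{equation}\label{gq}
|g|+|q|\le CA\ue^{-2\gamma\eta}.
\end{equation}

In proving Lemmas \ref{l:avg} and \ref{l:point} we may assume that $p,r,S$ are smooth in the variables being differentiated. Indeed, extend them as constants past the ends of each interval and mollify. The norms grow by at most a fixed factor, and $q$ and $g$ converge uniformly. Bounds on derivatives in $L^3$, or by an integrable function, survive this limit.

For smooth data, $g$ is continuous, since a reflection at a small angle is a small jump and characteristics near the corner $(0,0)$ are short. Let
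\[
\Sigma=\{\phi\le0,\ \cos\phi=\ue^{V(\eta)-V(L)}\}
\]
be the edge of $\II$, which is a $C^1$ graph for $\eta<L$. A characteristic starting off $\Sigma\cup\{(0,0)\}$ avoids this set and meets the boundary only transversally. By the implicit function theorem, $g$ is smooth there up to the boundary, also as a function of $R_1$ and $R_2$. We may thus differentiate the equation there and apply \eqref{duhamel}. The bounds we obtain are integrable and $g$ is continuous across $\Sigma$, so these derivatives are the weak derivatives of $g$.

The integrability of $1/\zeta_L$ can be seen as follows. With $d=(1-\ue^{2V(\eta)-2V(L)})^{1/2}$, we have $\II=\{\mu<-d\}$, and there $\zeta_L^2\ge\mu^2-d^2\ge|\mu|(|\mu|-d)$. Hence $\int\id_\II\zeta_L^{-1}\ud\mu\le2d^{-1/2}$, which is integrable in $\eta$, and
\begin{equation}\label{wall}
\int_{-1}^1\id_\II\,\frac{|\mu|^{1/4}}{\zeta_L}\ud\mu\le\int_d^1(x-d)^{-3/4}\ud x\le4 .
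\end{equation}

\subsection{Mild Formulation of Normal Derivative}

\begin{lemma}\label{l:avg}
For $0<\delta<1$, and with $C$ independent of $\delta$,
\[
N(\bar g)\le C\delta^{2/3}N(r)+C\delta^{-1}A .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The equation for $u=\p_\eta g$.}
We have
\begin{equation}\label{eq}
\mu u=k\cos\phi\,\p_\phi g+q-g .
\end{equation}
Dividing by $k$ and differentiating in $\eta$ gives
\begin{equation}\label{equ}
(X+1)\frac uk=\frac{r'+\p_\eta S}k+\frac{\p_\eta k}{k^2}\,(g-q).
\end{equation}
At $\eta=0$, \eqref{eq} shows that $|u(0,\phi_b)|\le CA/\zeta$. At $\eta=L$, $g$ is even in $\phi$ and $\p_\phi g$ is odd. Adding \eqref{eq} at the angles $\pm\phi_L$, we find
\begin{equation}\label{J}
J:=u(L,-\phi_L)-u(L,\phi_L)=\frac{2g(L,\phi_L)-q(L,\phi_L)-q(L,-\phi_L)}{\zeta_L}.
\end{equation}

\noindent\emph{Step 2: A pointwise bound.}
Put $\tilde r(y)=\ue^{\gamma y}|r'(y)|$ and $\Lambda(\eta)=\big(\int_0^L\ue^{-|\eta-y|/2}\tilde r(y)^3\ud y\big)^{1/3}$. Then
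\[
\|\Lambda\|_\infty+\|\Lambda\|_{L^3}\le CN(r).
\]
Along a characteristic $|\mu(s)|\ud s=|\mathrm{d}\eta(s)|$, and each level is visited at most twice. So \eqref{times}, H\"older's inequality and Lemma \ref{l:time} give
\begin{align*}
\ue^{\gamma\eta}\int_0^{t_b}\ue^{-s}|r'(\eta(s))|\ud s
&\le\Big(\int_0^{t_b}\ue^{-s/2}\tilde r(\eta(s))^3|\mu(s)|\ud s\Big)^{1/3}
\Big(\int_0^{t_b}\ue^{-s/2}|\mu(s)|^{-1/2}\ud s\Big)^{2/3}\\
&\le C\Lambda(\eta)(|\mu|+\e)^{-1/3}.
\end{align*}
Now apply \eqref{duhamel} to $u/k$ and multiply by $k$. The remaining terms of \eqref{equ} are handled by \eqref{k}, \eqref{weighted} and \eqref{gq}. Since $\ue^{-t_b/2}\le\ue^{-2\gamma\eta}$, we get
\begin{equation}\label{u}
|u|\le CA\ue^{-2\gamma\eta}\Big(1+\frac{\ue^{-t_b/2}}\zeta\Big)
+\frac{C\ue^{-\gamma\eta}\Lambda(\eta)}{(|\mu|+\e)^{1/3}}+C\,\id_\II\,\ue^{-t_L}|J| .
\end{equation}

\noindent\emph{Step 3: Grazing angles.}
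We use $\ue^{-t/2}\le Ct^{-1/4}$ and $\zeta\ge|\mu|$. By \eqref{times}, \eqref{gq} and \eqref{J},
\[
\frac{\ue^{-t_b/2}}\zeta\le\frac{C}{\eta^{1/4}|\mu|^{3/4}},\qquad
\ue^{-t_L}|J|\le\frac{CA\ue^{-2\gamma L}}{(L-\eta)^{1/4}}\,\frac{|\mu|^{1/4}}{\zeta_L}.
\]
Integrating \eqref{u} with the help of \eqref{wall} yields
\[
\int_{|\mu|<\delta}|u|\ud\mu\le CA\ue^{-2\gamma\eta}\big(1+\eta^{-1/4}+(L-\eta)^{-1/4}\big)+C\delta^{2/3}\ue^{-\gamma\eta}\Lambda(\eta).
\]

\noindent\emph{Step 4: Non-grazing angles.}
On each half of $\{|\mu|>\delta\}$, the function $(1-\mu^2)/\mu$ is monotone and at most $1/\delta$ in size. By \eqref{eq}, an integration by parts and \eqref{gq},
\[
\Big|\int_{|\mu|>\delta}u\ud\mu\Big|
=\Big|\int_{|\mu|>\delta}\Big(k\,\frac{1-\mu^2}\mu\,\p_\mu g+\frac{q-g}\mu\Big)\ud\mu\Big|
\le C\delta^{-1}A\ue^{-2\gamma\eta}.
\]
Adding the last two bounds and averaging in $\psi$ gives a bound for $\bar g'=\bar u$. The lemma follows, because $\ue^{-\gamma\eta}\big(1+\eta^{-1/4}+(L-\eta)^{-1/4}\big)$ is bounded in $L^3(0,L)$ uniformly in $L$.
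\end{proof}

\subsection{Mild Formulation of Velocity and Tangential Derivatives}

For the frozen problem, set $m=g(L,0)-q(L,0)$ and $\Theta=\id_\II|m|/\zeta_L$.

\begin{lemma}\label{l:point}
If $A+N(r)\le1$, then
\begin{equation}\label{p1}
|\p_\eta g|+|\p_\phi g|\le C\zeta^{-1}\ue^{-\gamma\eta/4}+C\Theta .
\end{equation}
If this hypothesis holds for all values of $\lambda$, and $|\p_\lambda p|+\ue^{\gamma\eta}|\p_\lambda q|\le1$, then
\begin{equation}\label{p2}
|\p_\lambda g|\le C\ue^{-\gamma\eta/4}+C|\mu|\Theta,\qquad \int_{-1}^1|\p_\lambda g|\ud\mu\le C\ue^{-\gamma\eta/4}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Normal derivative.}
We have $\zeta^2\le\mu^2+2V\le\mu^2+C\e\eta$, so $\zeta(|\mu|+\e)^{-1/3}\le C(1+\sqrt\eta)$. Hence \eqref{u} gives
\[
|u|\le CB,\qquad B:=\zeta^{-1}\ue^{-\gamma\eta/2}+\id_\II|J| .
\]
Since $\zeta$ and $J$ are constant along characteristics, $\T[0,B]\le2B$.

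\smallskip\noindent\emph{Step 2: Velocity derivative.}
The function $w=\ue^V\p_\phi g$ equals $\p_\phi p$ on the in-flow boundary, is odd at $\eta=L$, and solves
\[
(X+1)w=\ue^V(\p_\phi S-u\cos\phi).
\]
Outside $\II$, formula \eqref{duhamel} has no jump term and gives $|w|\le CB$. In particular,
\begin{equation}\label{wL}
|w(L,\theta)|\le C\ue^{-\gamma L/2}/\zeta(L,\theta)\qquad\text{for }\theta>0 .
\end{equation}
In $\II$ the jump is $-2w(L,\phi_L)$, and $\zeta(L,\phi_L)=\zeta$. So $|w|\le CB$ there too.

\smallskip\noindent\emph{Step 3: The jump.}
Since $\zeta(L,\theta)\ge c\sqrt\e$, \eqref{wL} gives $|g(L,\phi_L)-g(L,0)|\le C\e^{-1/2}\ue^{-\gamma L/2}\phi_L$. Also $|q(L,\pm\phi_L)-q(L,0)|\le\ue^{-2\gamma L}\phi_L$ and $\phi_L\le2\zeta_L$. Inserting these in \eqref{J} and recalling that $L=\e^{-n}$, we obtain
\[
|J|\le\frac{2|m|}{\zeta_L}+C\e^{-1/2}\ue^{-\gamma L/2}\le\frac{2|m|}{\zeta_L}+C\ue^{-\gamma L/4}.
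\]
This proves \eqref{p1}.

\smallskip\noindent\emph{Step 4: Parameters.}
The function $\p_\lambda g$ is even at $\eta=L$, so differentiating the equation gives
\[
\p_\lambda g=\T\big[\p_\lambda p,\ \p_\lambda q+\p_\lambda k\,\cos\phi\,\p_\phi g\big].
\]
By \eqref{k}, \eqref{eq}, \eqref{p1} and $|\mu|\le\zeta$,
\[
|\p_\lambda k\,\cos\phi\,\p_\phi g|\le C\big(|\mu u|+|g-q|\big)\le C\ue^{-\gamma\eta/4}+C|\mu|\Theta .
\]
The function $|\mu|\Theta$ does not increase along backward characteristics. With \eqref{weighted}, this gives the first bound in \eqref{p2}. The second follows from \eqref{wall}, since $|m|\le C\ue^{-2\gamma L}$ by \eqref{gq}.
\end{proof}

\subsection{Estimate of Derivatives}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t2}]
By linearity we take $M=1$. Put $v=f-f_L$, $\rho=\bar v$ and $p=h-f_L$, so that $v=\T[p,\rho+S]$. By Theorem \ref{t1}, the data $(p,\rho,S)$ have $A\le C$ once $\gamma$ is small. For $g=v$ the two definitions of $m$ agree, and $|m|\le C\ue^{-2\gamma L}$.

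\smallskip\noindent\emph{Step 1: Derivatives in $\eta$, $\phi$ and $\psi$.}
Let $r_0=0$ and $r_{j+1}=\overline{\T[p,r_j+S]}$. By Section \ref{s:mild}, $r_j\to\rho$ uniformly on the finite interval $[0,L]$. Hence the quantities $A_j$ of the data $(p,r_j,S)$ converge to $A$. Fixing $\delta$ small in Lemma \ref{l:avg}, we get
\[
N(r_{j+1})\le\tfrac12N(r_j)+CA_j .
\]
Thus $\limsup N(r_j)\le C$, and $N(\rho)\le C$ by weak compactness. Lemma \ref{l:point} now gives \eqref{est1}. Since $\rho$ and $f_L$ do not depend on $\psi$, it also gives \eqref{est2} for $\lambda=\psi$.

\smallskip\noindent\emph{Step 2: Tangential derivatives.}
Let $\lambda=\tau_i$, and indicate its value by a superscript. Fix $\lambda_0$ and define
\[
g^\lambda=\T^\lambda\big[h^\lambda-f_L^{\lambda_0},\ \rho^{\lambda_0}+S^\lambda\big],\qquad
E=\overline{g^\lambda}-\rho^{\lambda_0},\qquad D=f^\lambda-f_L^{\lambda_0}-g^\lambda .
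\]
Since $g^{\lambda_0}=v^{\lambda_0}$, the second bound in \eqref{p2} shows that $|E|\le C|\lambda-\lambda_0|\ue^{-\gamma\eta/4}$. Moreover,
\[
\Delta:=\overline{f^\lambda}-\overline{f^{\lambda_0}}=\bar D+E,\qquad D=\T^\lambda[0,\bar D+E].
\]
So $D$ solves \eqref{milne} with zero in-flow data and source $E$. By Theorem \ref{t1}, for some $\gamma'>0$,
\[
|\Delta(L)|+\ue^{\gamma'\eta}|\Delta(\eta)-\Delta(L)|\le C|\lambda-\lambda_0| .
\]
Here $\Delta(L)=f_L^\lambda-f_L^{\lambda_0}$ and $\Delta(\eta)-\Delta(L)=\rho^\lambda(\eta)-\rho^{\lambda_0}(\eta)$. Therefore $|\p_\lambda f_L|+\ue^{\gamma'\eta}|\p_\lambda\rho|\le C$. After decreasing $\gamma$ so that $\gamma\le\gamma'$, we may apply \eqref{p2} to $v$ itself. This proves \eqref{est2}, with $K_0=\gamma/4$.
\end{proof}

\appendix

\section{Singular Part}

\begin{proof}[Proof of Corollary \ref{c1}]
We keep the notation of Section \ref{s:final}, and put $a=m/k(L)$.

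\smallskip\noindent\emph{Step 1: Removing the singularity.}
Theorem \ref{t2} gives $|a|\le C\e^{-1}\ue^{-2K_0L}\le C\ue^{-K_0L}$, which bounds $\sing$. Under the hypotheses of \eqref{est2}, $v$ is continuous and $\Theta=0$ for $\phi>0$. Letting $(\eta,\phi)\to(L,0^+)$, we see that $m=v(L,0)-S(L,0)$ is Lipschitz in $\lambda$ with constant $C\ue^{-K_0L}$. Thus $|\p_\lambda a|\le C\ue^{-K_0L/2}$.

Formula \eqref{duhamel} for $w=\sin\phi$ reads
\[
\T\big[\sin\phi,\ \sin\phi-k\cos^2\phi\big]=\sin\phi+2\cdot\id_\II\,\zeta_L\ue^{-t_L}.
\]
Consequently
\[
v-\sing-a\sin\phi=\T\big[p-a\sin\phi,\ \rho+S-a(\sin\phi-k\cos^2\phi)\big].
\]
For this frozen problem, $g(L,0)-q(L,0)=m-ak(L)=0$. When $\gamma\le K_0/4$, its data satisfy the hypotheses of Lemma \ref{l:point} up to a constant factor. The lemma therefore applies with $\Theta=0$. The derivatives of $a\sin\phi$ are exponentially small, so the bounds for $v-\sing$ follow with a smaller $K_0$.

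\smallskip\noindent\emph{Step 2: Necessity.}
Suppose $m(\psi)\ne0$, and take a point of $\Sigma$ with $0<\eta<L$. There $\zeta>0$, and both $\sing$ and
\[
Q=1-\ue^{2V(L)-2V(\eta)}\cos^2\phi
\]
vanish. Nearby, $|\sing|\ge2|a|\ue^{-t_*}\sqrt{Q_+}$. So $\sing$ fails to be Lipschitz in each variable in which $Q$ has a nonzero derivative, and by Step 1 so does $v$. At the chosen point $\p_\eta Q=2k$ and $\p_\phi Q=2\tan\phi$ are nonzero, which completes the proof.
\end{proof}

\begin{remark}
The term $\Theta$ is also needed in \eqref{est2}. For arbitrary radii, take $S=0$ and $h=\cos\phi\sin\psi$. Then $\T[h,0]$ is odd in $\psi$, so it is the solution, and $m\ne0$ whenever $\sin\psi\ne0$. On $\Sigma$ we have $\p_\lambda Q=-2\int_\eta^L\p_\lambda k\ud y$. By Step 2, $\p_\lambda(f-f_L)$ is unbounded near any point of $\Sigma$ where $\sin\psi$ and this integral are nonzero. For $\lambda=\psi$, this happens as soon as $R_1\ne R_2$ and $\sin2\psi\ne0$.
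\end{remark}

\end{document}
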